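\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathcal{T}}
\newcommand\cS{\mathcal{S}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}
\newcommand\Q{\mathbf{Q}}
\newcommand\bA{\mathbf{A}}
\newcommand\bU{\mathbf{U}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\rO{\mathrm{O}}
\newcommand\sym{\mathrm{sym}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fso{\mathfrak{so}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Uniqueness of orthogonal eigenvectors and singular vectors]{A short proof of uniqueness for orthogonal eigenvectors and singular vectors of tensors}
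\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generic real symmetric matrix has just one orthogonal basis of eigenvectors, up to signs. Ribot, Seigal and Zwiernik extended this statement to symmetric tensors that admit such a basis, and stated a counterpart for singular vector tuples. We give a short proof in both settings by reading the basis from a tangent space. The proof also corrects the non-symmetric statement, which has two exceptional formats rather than one. The generic number of bases is four for $2\times2\times2\times2$ tensors, three for $3\times3\times3$ tensors, and one in every other format.
\end{abstract}

\maketitle

\section{Introduction}

Every real symmetric matrix is diagonal in some orthonormal basis, and distinct eigenvalues determine that basis up to signs. For tensors, eigenvectors were introduced in \cite{Lim05,Qi05}. Write $S^d(\R^n)$ for the space of real symmetric tensors of order $d$ on $\R^n$. An \emph{eigenvector} of $\T\in S^d(\R^n)$ is a unit vector $v$ for which $\T(\cdot,v,\dots,v)$ is a multiple of $v$.

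When $d\geq3$, having $n$ pairwise orthogonal eigenvectors is a special property. Orthogonally decomposable tensors \cite{Rob16} have it, as do many others. Ribot, Seigal and Zwiernik studied the whole class in \cite{RSZ25a}. The first result we prove is their Theorem~1.1, which was conjectured by Mesters and Zwiernik \cite[Conjecture~5.17]{MZ24}.

\begin{theorem}\label{thm:sym}
Among the tensors in $S^d(\R^n)$ that admit an orthogonal basis of eigenvectors, a generic one admits exactly one, up to signs.
\end{theorem}

Throughout, a property holds for a \emph{generic} element of a semialgebraic set if the exceptions lie in an algebraic set of smaller dimension.

Without symmetry, the model is the singular value decomposition, and eigenvectors give way to singular vector tuples (Definition~\ref{def:svt}). Our second result concerns this setting.

\begin{theorem}\label{thm:main}
Among the tensors in $\R^{n_1\times\cdots\times n_d}$ that admit an orthogonal basis of singular vector tuples, a generic one admits, up to signs, exactly
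\begin{itemize}
\item four such bases if $(n_1,\dots,n_d)=(2,2,2,2)$,
\item three such bases if $(n_1,\dots,n_d)=(3,3,3)$,
\item one such basis otherwise.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.2]{RSZ25a} with one correction. That theorem asserts uniqueness in the format $3\times3\times3$, where it is false: see Example~\ref{ex:exceptions}. The two statements agree in all other formats.

The argument in \cite{RSZ25a} treats binary tensors through codimension estimates, separately in the two settings, and then passes to larger formats using the normal form of an orthogonal matrix (see Remark~\ref{rem:reduction}). Later work on the symmetric case takes generic uniqueness as known and describes the exceptions. Conditions for low orders and for orthogonally decomposable tensors are in \cite{RSZ25b}. A test for uniqueness, and the codimension of the exceptional set for $d\geq5$, are in \cite{Zha26}. We do not use any of these results.

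Our proof has no binary case. Rescaling a tensor along the vectors of one of its orthogonal bases preserves that basis, so it is a motion tangent to the set of tensors under study. A single determinant shows that, among factors of the smallest size, no other rescaling is tangent. Thus the tangent space determines the basis in those factors. This proves Theorem~\ref{thm:sym}, and a short argument about supports deals with the larger factors in Theorem~\ref{thm:main}. The principle that two preimages of a generic point yield the same tangent space is well known. We borrow it, together with the use of algebraically independent coordinates, from generic global rigidity \cite{Con05,GHT10}. It also underlies identifiability criteria for tensor rank decompositions \cite{CO12}.

Section~\ref{sec:background} fixes notation and states the textbook facts that we need. Section~\ref{sec:V} describes the tensors in question and the two exceptional formats. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Theorem~\ref{thm:sym} is proved in Section~\ref{sec:sym}, which can be read directly after Lemma~\ref{lem:det}.

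\section{Background and notation}\label{sec:background}

For $d=2$, the theorems are the classical statements about matrices with distinct eigenvalues, or with distinct nonzero singular values. From now on $d\geq3$. As in \cite{RSZ25a}, all factors have size at least two, and we order them so that $2\leq n:=n_1\leq\cdots\leq n_d$.

\medskip
\noindent\textbf{Tensors.} Let $[m]=\{1,\dots,m\}$. An \emph{index} is an element $\bi=(i_1,\dots,i_d)$ of $[n_1]\times\cdots\times[n_d]$. Two indices are \emph{adjacent} if they differ in exactly one position. The tensors $e_\bi=e_{i_1}\otimes\cdots\otimes e_{i_d}$ form an orthonormal basis of $\R^{n_1\times\cdots\times n_d}$. We use the same letter for a tuple $x=(x^{(1)},\dots,x^{(d)})$ and for the tensor $x^{(1)}\otimes\cdots\otimes x^{(d)}$. Thus $x_\bi=\prod_k x^{(k)}_{i_k}$ and $\langle\T,x\rangle=\T(x^{(1)},\dots,x^{(d)})$.

\medskip
\noindent\textbf{Change of basis.} A tuple of square matrices $\Q=(Q_1,\dots,Q_d)$ acts on tensors by the linear map $Q_1\otimes\cdots\otimes Q_d$, written $\T\mapsto\Q\cdot\T$. The infinitesimal version of this action is
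\[
\bA*\T=\sum_{k=1}^d(I,\dots,I,A_k,I,\dots,I)\cdot\T,\qquad\bA=(A_1,\dots,A_d).
\]
Let $G=\rO(n_1)\times\cdots\times\rO(n_d)$, and let $\fg$ be the space of tuples of skew-symmetric matrices. Multiplying tuples componentwise, we have
\begin{equation}\label{eq:conj}
\Q\cdot(\bA*\cS)=(\Q\bA\Q^\top)*(\Q\cdot\cS)\qquad\text{for }\Q\in G.
\end{equation}

\medskip
\noindent\textbf{Derivations.} A \emph{derivation} is an additive map $\partial:\R\to\R$ with $\partial(ab)=a\,\partial b+b\,\partial a$. It vanishes on $\mathbb Q$. If $t_1,\dots,t_r\in\R$ are algebraically independent over $\mathbb Q$, then there is a derivation with any prescribed real values $\partial t_1,\dots,\partial t_r$. Indeed, values can be chosen freely on a transcendence basis, and derivations extend to separable algebraic extensions \cite[Chapter~VIII, \S5]{Lan02}.

We apply derivations to arrays entry by entry. If $\T=\Q\cdot\cS$ with $\Q\in G$, the product rule gives
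\begin{equation}\label{eq:leibniz}
\partial\T=\Q\cdot\partial\cS+\bA*\T,\qquad\text{where }A_k=(\partial Q_k)Q_k^\top.
\end{equation}
Here $\bA\in\fg$, since $A_k+A_k^\top=\partial(Q_kQ_k^\top)=0$.

\medskip
\noindent\textbf{Semialgebraic sets.} A set defined by a first-order formula over the ordered field $\R$ is semialgebraic. A semialgebraic set has the same dimension as its Zariski closure. If $Y$ is semialgebraic and nonempty, with Euclidean closure $\mathrm{cl}(Y)$, then $\dim(\mathrm{cl}(Y)\setminus Y)<\dim Y$. See \cite[Propositions~2.2.4, 2.8.2 and 2.8.13]{BCR98}.

\section{Tensors with orthogonal singular vectors or eigenvectors}\label{sec:V}

We recall the parametrization from \cite[Sections~3 and~4]{RSZ25a}, and then reduce both theorems to tensors with algebraically independent entries.

\begin{definition}\label{def:svt}
A tuple $x$ of unit vectors is a \emph{singular vector tuple} of $\T$, with \emph{singular value} $\lambda\in\R$, if
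\begin{equation}\label{eq:svt}
\T(x^{(1)},\dots,x^{(k-1)},\cdot,x^{(k+1)},\dots,x^{(d)})=\lambda x^{(k)}\qquad\text{for each }k\in[d].
\end{equation}
An \emph{orthogonal basis} of singular vector tuples consists of $n$ such tuples whose $k$-th vectors are pairwise orthogonal for each $k$. We count bases up to order and up to the signs of the individual vectors.
\end{definition}

Let $\cI$ be the set of indices adjacent to $(j,\dots,j)$ for some $j\in[n]$. Equivalently, $\bi\in\cI$ if some $j\in[n]$ occurs exactly $d-1$ times in $\bi$. Let $\Omega$ be the set of all other indices, and put
\[
V=\mathrm{span}\{e_\bi\mid\bi\in\Omega\}.
\]
By \eqref{eq:svt}, $e_\bi$ is a singular vector tuple of $\T$ exactly when $\T$ vanishes at all indices adjacent to~$\bi$. So $V$ consists of the tensors for which $\{e_j^{\otimes d}\mid j\in[n]\}$ is an orthogonal basis of singular vector tuples. We call this basis \emph{canonical}.

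Condition \eqref{eq:svt} is preserved by orthogonal changes of basis, and orthonormal vectors can be completed to an orthogonal matrix. Hence the orthogonal bases of any tensor $\T$ are the sets
\begin{equation}\label{eq:bases}
\{\Q\cdot e_j^{\otimes d}\mid j\in[n]\},\qquad\text{where }\T=\Q\cdot\cS,\quad\Q\in G,\quad\cS\in V.
\end{equation}
In particular, the tensors in Theorem~\ref{thm:main} form the set $X=G\cdot V$.

In the symmetric setting, put $V_\sym=V\cap S^d(\R^n)$ and $Q\bullet\cS=(Q,\dots,Q)\cdot\cS$. For the same reason, the columns of $Q\in\rO(n)$ are eigenvectors of $\T$ exactly when $\T\in Q\bullet V_\sym$. The tensors in Theorem~\ref{thm:sym} form the set $X_\sym=\rO(n)\bullet V_\sym$.

\begin{example}\label{ex:exceptions}
In the format $2\times2\times2\times2$, the set $\Omega$ consists of the eight indices with even sum. In the format $3\times3\times3$, it consists of the nine indices with sum divisible by three. In neither case are two members of $\Omega$ adjacent. So each $e_\bi$ with $\bi\in\Omega$ is a singular vector tuple of every $\T\in V$. Two members of $\Omega$ differ in all positions exactly when their difference is a nonzero multiple of $(1,\dots,1)$ modulo $n$. These tuples therefore form exactly four and three orthogonal bases, respectively:
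\begin{gather*}
\{1111,2222\},\quad\{1122,2211\},\quad\{1212,2121\},\quad\{1221,2112\};\\
\{111,222,333\},\quad\{123,231,312\},\quad\{132,213,321\}.
\end{gather*}
Consequently, no $3\times3\times3$ tensor has a unique orthogonal basis of singular vector tuples. Tensors supported on pairwise non-adjacent indices are studied in general in \cite{RHST24,Rib26}.
\end{example}

Call $\T\in V$ \emph{very general} if its entries $\T_\bi$, $\bi\in\Omega$, are algebraically independent over $\mathbb Q$. In that case, every element of $V$ equals $\partial\T$ for some derivation $\partial$. For $V_\sym$ we make the same definition using only the indices with $i_1\leq\cdots\leq i_d$, and the same conclusion holds.

\begin{lemma}\label{lem:generic}
If each very general tensor in $V$ has exactly $r$ orthogonal bases, then so does a generic tensor in $X$, and a generic tensor in $V$. The same holds for bases of eigenvectors, with $V_\sym$ and $X_\sym$.
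\end{lemma}

\begin{proof}
The set $Y\subseteq X$ of tensors with exactly $r$ bases is $G$-invariant. It is defined by a first-order formula, so it is semialgebraic. Very general tensors are dense in $V$, because the others lie on countably many hypersurfaces. Hence $Y$ is dense in $X=G\cdot V$. So $X\setminus Y$ lies in $\mathrm{cl}(Y)\setminus Y$, whose Zariski closure has dimension less than $\dim Y\leq\dim X$. For $V$, use $Y\cap V$ in place of $Y$. For eigenvectors, use $\rO(n)$ in place of $G$.
\end{proof}

\section{Uniqueness of orthogonal singular vectors}\label{sec:main}

We first determine an orthogonal basis of a very general tensor in the factors of size $n$, and then in the remaining factors.

\subsection{The smallest factors}

The following lemma contains the one determinant in the proof.

\begin{lemma}\label{lem:det}
Let $\T\in V$, and let $\bA$ be a tuple of matrices of the form
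\[
A_k=\begin{pmatrix}B_k&-C_k^\top\\C_k&D_k\end{pmatrix},\qquad B_k\in\R^{n\times n},
\]
so that $A_k=B_k$ is arbitrary when $n_k=n$. If each $B_k$ is diagonal and each $C_k$ is zero, then $\bA*\T\in V$. If $\T$ is very general, then the converse holds.
\end{lemma}

\begin{proof}
A diagonal $B_k$ only rescales entries of $\T$. The block $D_k$ only replaces a value $i_k>n$ in an index by other values greater than $n$, which does not affect membership in $\Omega$. This proves the first claim.

For the converse, the first claim lets us assume that each $B_k$ has zero diagonal and each $D_k$ is zero. The remaining unknowns are the $(A_k)_{ij}$ with $k\in[d]$, $j\in[n]$ and $i\in[n_k]\setminus\{j\}$. Match $(A_k)_{ij}$ with the index $(j,\dots,j,i,j,\dots,j)$ that has $i$ in position $k$. Since $d\geq3$, this is a bijection onto $\cI$. So the equations $[\bA*\T]_\bi=0$, $\bi\in\cI$, form a square linear system. Its determinant $\Delta(\T)$ is an integer polynomial in the entries of $\T$. For $\cD=\sum_{j=1}^ne_j^{\otimes d}\in V$ we have
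\[
\bA*\cD=\sum_{k=1}^d\sum_{j=1}^n e_j\otimes\cdots\otimes A_ke_j\otimes\cdots\otimes e_j,
\]
so the matrix of the system is the identity and $\Delta(\cD)=1$. Hence $\Delta(\T)\neq0$ for very general~$\T$, and $\bA=0$.
\end{proof}

In the next proposition, $V+\fg*\T$ should be thought of as the tangent space to $X$ at $\T$.

\begin{proposition}\label{prop:tangent}
Let $\T\in V$ be very general, and let $\T=\Q\cdot\cS$ with $\Q\in G$ and $\cS\in V$. Then:
\begin{enumerate}
\item[(a)] $\Q\cdot V\subseteq V+\fg*\T$;
\item[(b)] $Q_k$ is a signed permutation matrix whenever $n_k=n$;
\item[(c)] each tuple $\Q\cdot e_j^{\otimes d}$, $j\in[n]$, has nonzero singular value.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Every element of $V$ has the form $\partial\T$, and $\partial\cS\in V$ for every derivation $\partial$. So \eqref{eq:leibniz} and \eqref{eq:conj} give
\begin{equation}\label{eq:inclusion}
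V+\fg*\T\;\subseteq\;\Q\cdot V+\fg*\T\;=\;\Q\cdot(V+\fg*\cS).
\end{equation}
By Lemma~\ref{lem:det}, any $\bA\in\fg$ with $\bA*\T\in V$ also has $\bA*\cS\in V$. Therefore $\dim(V+\fg*\T)\geq\dim(V+\fg*\cS)$, and the inclusion in \eqref{eq:inclusion} is an equality.

(b) Let $u=Q_ke_j$ be a column of $Q_k$. Let $\bU$ be the tuple with $uu^\top$ in position $k$ and zeros elsewhere. The matrices in $\Q^\top\bU\Q$ are diagonal, so $\bU*\T\in\Q\cdot V$ by \eqref{eq:conj}. By (a), there is $\bA\in\fg$ with $(\bU-\bA)*\T\in V$. Since $n_k=n$, Lemma~\ref{lem:det} applies to $\bU-\bA$ and shows that $uu^\top-A_k$ is diagonal. Its symmetric part $uu^\top$ is then diagonal too, so $u$ has only one nonzero entry.

(c) Suppose that $x=\Q\cdot e_j^{\otimes d}$ has singular value zero, so that all the contractions in \eqref{eq:svt} vanish. Then $\langle\bA*\T,x\rangle=0$ for every $\bA$. Also, the product rule gives $\langle\partial\T,x\rangle=\partial\langle\T,x\rangle=0$ for every $\partial$. Thus $x$ is orthogonal to $V+\fg*\T$. But $x$ lies in this space by (a), a contradiction.
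\end{proof}

\subsection{The general case}

We now know that each tuple in an orthogonal basis has nonzero singular value and starts with a coordinate vector. We study such a tuple $x$ through its support in $\Omega$,
\[
\Sigma=\{\bi\in\Omega\mid x_\bi\neq0\}.
\]
Put $z_\bi=\T_\bi x_\bi$. The singular value is $\lambda=\langle\T,x\rangle$, and we may multiply the $c$-th entry of \eqref{eq:svt} by~$x^{(k)}_c$. This gives
\begin{equation}\label{eq:z}
\lambda=\sum_{\bi\in\Sigma}z_\bi,\qquad\lambda\,(x^{(k)}_c)^2=\sum_{\bi\in\Sigma,\ i_k=c}z_\bi.
\end{equation}

\begin{lemma}\label{lem:support}
Let $x$ be a singular vector tuple of a very general $\T\in V$, with singular value $\lambda\neq0$. Then every index adjacent to a member of $\Sigma$ lies in $\Sigma\cup\cI$.
\end{lemma}

\begin{proof}
Let $K$ be the field of real numbers that are algebraic over $\mathbb Q(z_\bi\mid\bi\in\Sigma)$. Its transcendence degree is at most $|\Sigma|$. By \eqref{eq:z} it contains every $x^{(k)}_c$, and so it contains the $|\Sigma|$ algebraically independent numbers $\T_\bi=z_\bi/x_\bi$, $\bi\in\Sigma$. These form a transcendence basis of~$K$. Hence the entries $\T_\bi$ with $\bi\in\Omega\setminus\Sigma$ are algebraically independent over $K$.

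Suppose that $\bj\in\Omega\setminus\Sigma$ differs from a member of $\Sigma$ only in position $k$, and let $c=j_k$. Then $x^{(l)}_{j_l}\neq0$ for $l\neq k$, and $x^{(k)}_c=0$. The $c$-th entry of \eqref{eq:svt} reads
\[
\sum_{\bi\in\Omega,\ i_k=c}\T_\bi\prod_{l\neq k}x^{(l)}_{i_l}=0.
\]
No index in this sum lies in $\Sigma$, the coefficients lie in $K$, and the coefficient of $\T_\bj$ is nonzero. This contradicts the independence over $K$.
\end{proof}

The exceptional formats now come from counting entries in an index.

\begin{lemma}\label{lem:formats}
In the setting of Lemma~\ref{lem:support}, suppose that $x^{(1)}=\pm e_j$ but $x\neq\pm e_j^{\otimes d}$. Then the format is $3\times3\times3$, or $2\times2\times2\times2$, or $2\times2\times m$ with $m\geq3$.
\end{lemma}

\begin{proof}
Relabel $[n]$ in all factors so that $j=1$. The set $\Sigma'=\Sigma\setminus\{(1,\dots,1)\}$ is nonempty by \eqref{eq:z}, and its members start with $1$. Every $\bi\in\Sigma'$ has two properties:
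\begin{enumerate}
\item[(i)] each index adjacent to $\bi$ lies in $\Sigma'\cup\cI$;
\item[(ii)] each $c\in\{2,\dots,n\}$ occurs exactly $d-2$ times in $\bi$.
\end{enumerate}
Property (i) is Lemma~\ref{lem:support}, since $\bi\in\Omega$ is not adjacent to $(1,\dots,1)$. It implies that $(c,i_2,\dots,i_d)\in\cI$, so some $p\in[n]$ occurs exactly $d-1$ times in this index. If $p\neq c$, then $\bi=(1,p,\dots,p)$, which equals $(1,\dots,1)$ or lies in $\cI$. So $p=c$, which proves (ii).

Suppose that $n\geq3$. By (ii) we have $(n-1)(d-2)\leq d-1$, so $n=d=3$, and $\bi$ is $(1,2,3)$ or $(1,3,2)$. If $n_3\geq4$, then $(1,i_2,4)$ lies neither in $\cI$ nor, by (ii), in $\Sigma'$. This contradicts (i), so the format is $3\times3\times3$.

Suppose that $n=2$. Up to the order of its last $d-1$ entries, any $\bi\in\Sigma'$ is $(1,a,2,\dots,2)$ with $a\neq2$. Replace any one of its twos by any value $b\neq2$ available in that position. The new index has $d-3$ twos, so it lies in $\cI$ by (i) and (ii). It must then have $d-1$ ones, which forces $d\leq4$.
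\begin{itemize}
\item If $d=3$, then $a\geq3$ because $\bi\notin\cI$. So $b=1$ is the only available value, and the format is $2\times2\times m$ with $m\geq3$.
\item If $d=4$, then $a=b=1$. So both positions holding a two have size two, and no member of $\Sigma'$ contains a three. If we could replace $a$ by $3$, we would get an index outside $\Sigma'\cup\cI$, contrary to (i). So the format is $2\times2\times2\times2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generic}, it is enough to count the bases \eqref{eq:bases} of a very general $\T\in V$. By Proposition~\ref{prop:tangent}, each tuple in such a basis has nonzero singular value, and its vectors in the factors of size $n$ are coordinate vectors up to sign. Outside the three cases of Lemma~\ref{lem:formats}, the basis is therefore canonical.

In the formats $2\times2\times2\times2$ and $3\times3\times3$, all factors have size $n$. So each tuple is $\pm e_\bi$, and $\bi\in\Omega$ because the singular value $\pm\T_\bi$ is nonzero. The bases are thus exactly those in Example~\ref{ex:exceptions}.

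In the format $2\times2\times m$ with $m\geq3$, the two tuples start, up to signs, either with $(e_1,e_1)$ and $(e_2,e_2)$, or with $(e_1,e_2)$ and $(e_2,e_1)$. The first option gives the canonical basis, as $\T(e_j,e_j,\cdot)=\T_{jjj}e_j\neq0$. The second requires $\T(e_1,e_2,\cdot)$ to be orthogonal to $\T(e_2,e_1,\cdot)$. This says that $\sum_{c=3}^m\T_{12c}\T_{21c}=0$, which is false for very general $\T$.
\end{proof}

\begin{remark}\label{rem:reduction}
The format $3\times3\times3$ is lost in \cite[Section~5.2]{RSZ25a} when each $Q_k$ is conjugated to a matrix with diagonal blocks of size at most two. Conjugation also moves $V$, while the lemma applied afterwards concerns $V$ itself. The extra bases in Example~\ref{ex:exceptions} come from cyclic permutation matrices, which do not have this block form in the canonical basis. The same reduction is invoked for symmetric tensors in \cite[Section~6]{RSZ25a}. The proof below avoids it.
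\end{remark}

\section{Uniqueness of orthogonal eigenvectors}\label{sec:sym}

All factors of a symmetric tensor have size $n$, so the tangent space argument is the whole proof. For $A\in\R^{n\times n}$, write $A*\T=(A,\dots,A)*\T$. Let $\fso(n)$ denote the space of skew-symmetric $n\times n$ matrices.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $\T$ be very general in $V_\sym$, and let $\T=Q\bullet\cS$ with $Q\in\rO(n)$ and $\cS\in V_\sym$. By Lemma~\ref{lem:generic}, it is enough to show that $Q$ is a signed permutation matrix.

The tensor $\cD$ in the proof of Lemma~\ref{lem:det} lies in $V_\sym$. So $\Delta$ restricts to a nonzero integer polynomial on $V_\sym$, and $\Delta(\T)\neq0$. Hence
\begin{equation}\label{eq:diag}
A*\T\in V_\sym\quad\text{only if $A$ is diagonal.}
\end{equation}
Every element of $V_\sym$ has the form $\partial\T$, and $\partial\cS\in V_\sym$, so \eqref{eq:leibniz} gives
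\[
V_\sym+\fso(n)*\T\;\subseteq\;Q\bullet V_\sym+\fso(n)*\T.
\]
By \eqref{eq:diag}, the left side has dimension $\dim V_\sym+\binom n2$. The right side has at most this dimension, so the two are equal. For a column $u=Qe_j$ of $Q$, equation \eqref{eq:conj} now gives
\[
(uu^\top)*\T=Q\bullet\big((e_je_j^\top)*\cS\big)\in Q\bullet V_\sym\subseteq V_\sym+\fso(n)*\T.
\]
By \eqref{eq:diag}, the matrix $uu^\top-A$ is diagonal for some $A\in\fso(n)$. So its symmetric part $uu^\top$ is diagonal, and $u$ is a coordinate vector up to sign.
\end{proof}

\section*{Discussion}

We have determined the generic number of orthogonal bases of eigenvectors and of singular vector tuples in every format. The number is always finite, so the additional exceptional format does not affect the dimension formulas in \cite[Section~7]{RSZ25a}. The uniqueness statement for the structured Tucker decomposition in \cite[Section~8]{RSZ25a} must exclude both exceptional formats. Our proof does not produce equations for the tensors with more bases than the generic number. For symmetric tensors, this question is studied in \cite{RSZ25b,Zha26}. It would be useful to have similar conditions for singular vector tuples.

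\end{document}
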